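\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Hilbert's fourteenth problem over every field,\\
by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\m{\mathfrak{m}}
\def\diag{\operatorname{diag}}
\def\qed{\ QED }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

When an algebraic group acts linearly on a vector space, do finitely
many invariant polynomials generate all the others? This is Hilbert's
fourteenth problem. Nagata showed that the answer can be no for
$(G_a)^{13}$, a product of additive groups \cite{Nagata}. Steinberg
reduced the group to $(G_a)^6$, over any field that is not algebraic
over a finite field \cite{Steinberg}. Mukai reached $(G_a)^3$, using
representations with general complex coefficients \cite{Mukai}.
Totaro then removed every restriction on the field
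\cite[Theorem 0.1]{Totaro}.

\begin{theorem}[Totaro]
\label{main}
Over every field $k$, the groups $(G_a)^3$, $(G_a)^4$ and $(G_a)^6$
have explicit linear representations, of dimensions $18$, $16$ and $18$
respectively, with non-finitely generated rings of invariants.
\end{theorem}

Totaro's proof starts from Mukai's identification of these rings with
total coordinate rings of blow-ups of projective space, on which an
infinite Weyl group produces infinitely many exceptional divisors.
The three cases are treated in turn, through pencils of cubics, nets of
quadrics, and a duality theorem of Dolgachev and Ortland. The examples
are then verified by computations, including a check at each prime up
to 23 \cite[sections 2--4]{Totaro}. In characteristic zero the theorem
now also follows from Tevelev's much smaller example, $(G_a)^2$ acting
on $A^7$ \cite{Tevelev}. That argument uses the unitary monodromy of a
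stable parabolic bundle over the complex numbers, and does not cover
finite fields.

We give a short proof of Theorem \ref{main} from first principles. It
needs no algebraic geometry and no machine computation, and it handles
the three groups together. All the examples come from one criterion.

\begin{theorem}
\label{criterion}
Let $(g,n)$ be $(3,9)$, $(4,8)$ or $(6,9)$, and let $k$ be a field.
Suppose that $M\in SL_n(k)$ has $n$ distinct eigenvalues in an
algebraic closure of $k$, and that no $g$ of them have product $1$.
For $c=(c_1,\ldots,c_g)$, put
$$P_c(T)=c_1T+\cdots+c_{g-1}T^{g-1}+c_g\big(T^g+(-1)^g\big).$$
Then the ring of invariants of the representation
$$c\cdot(x,y)=(x,\;y+P_c(M)x)$$
of $(G_a)^g$ on $A^n\oplus A^n$ is not finitely generated over $k$.
\end{theorem}

These representations are faithful, since $M$ satisfies no nonzero
polynomial of degree less than $n$. In characteristic zero we will take
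$M$ to be a diagonal matrix of powers of 2. In characteristic $p$ it
will be multiplication by an element of order $1+p+\cdots+p^{n-1}$ on
the field $\F_{p^n}$.

The proof rests on the fact that exchanging the two factors of a
product turns the graph of a linear isomorphism into the graph of its
inverse. Our invariants can be described as polynomials vanishing to
prescribed orders along $g$ such graphs. The exchange therefore gives
an isomorphism between two rings of invariants, and this isomorphism
changes degrees. The rings in Theorem \ref{criterion}, taken over an
algebraically closed field, form a family closed under these
isomorphisms. Applying them repeatedly to a coordinate function yields
indispensable generators of arbitrarily large degree.

The exchange is the standard Cremona transformation in algebraic form.
The plan of iterating it, and the averaging argument in section
\ref{growth}, are Mukai's \cite{Mukai}. The idea of working with a
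special family preserved by Cremona transformations is taken from
Totaro, who traces it to Coble and Manin. Indeed, the polynomials $P_c$
parametrize a nodal curve in $\P^{g-1}$, and our examples are
configurations of Totaro's kind that lie on this curve. Steinberg had
already used nodal cubics \cite{Steinberg}. The formulas of section
\ref{family} are a multiplicative version of the known action of
Cremona transformations on points of a curve of genus one; see
Kajiwara, Masuda, Noumi, Ohta and Yamada \cite[section 4]{KMNOY}.
Galois orbits on nodal cubics were used by Lamy and Zimmermann to find
points in general position \cite[section 4]{LZ}. What this paper adds
is the direct proof of Lemma \ref{invert}, which takes the place of the
birational geometry, together with a single criterion for the three
cases that can be checked for all primes at once.

\section{Inverting the entries of a matrix}
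\label{inversion}

In this section we construct the isomorphisms between rings of
invariants. Let $K$ be an algebraically closed field. Vectors will be
multiplied coordinate by coordinate. For a linear subspace
$G\subset K^n$, define
$$R(G)=\{F\in K[x_1,\ldots,x_n,y_1,\ldots,y_n] :
F(x,y+ux)=F(x,y)\text{ for all }u\in G\}.$$
We say that $F$ is {\it homogeneous of degree}
$(b;d)=(b;d_1,\ldots,d_n)$ if it is homogeneous of degree $b$ in $y$
and of degree $d_i$ in each pair $x_i,y_i$. The ring $R(G)$ is
preserved by scaling any pair $x_i,y_i$. It is also preserved by
scaling $y$, because $G$ is a linear subspace. So these degrees make
$R(G)$ a $\Z^{n+1}$-graded ring.

A {\it rescaling} of $G$ is a subspace $\lambda G$ with
$\lambda\in (K^*)^n$. The substitution $y\mapsto\lambda y$ identifies
$R(\lambda G)$ with $R(G)$ and preserves degrees.

Let $I$ be a subset of $\{1,\ldots,n\}$. We always write $J$ for its
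complement. For a matrix $A=(a_{ij})_{i\in I,\,j\in J}$, let
$$G_A=\Big\{u\in K^n: u_j=\sum_{i\in I}a_{ij}u_i
\text{ for all }j\in J\Big\}.$$
Define a linear involution $\sigma_I(b;d)=(b';d')$ of $\Z^{n+1}$ by
$$b'=\sum_{j\in J}d_j-b,\qquad d'_i=d_i+b'-b\quad (i\in I),\qquad
d'_j=d_j\quad (j\in J).$$

\begin{lemma}
\label{invert}
Suppose that all entries of $A$ are nonzero, and let $A'=(1/a_{ij})$.
There is an isomorphism of $K$-algebras $R(G_A)\to R(G_{A'})$ that maps
the part of degree $(b;d)$ onto the part of degree $\sigma_I(b;d)$, for
every $(b;d)$.
\end{lemma}

{\bf Proof. }Write $x_J=(x_j)_{j\in J}$ and $y_J=(y_j)_{j\in J}$, and
let $a_i\in K^J$ be the $i$th row of $A$. Put
$$z=y_J-\sum_{i\in I}\frac{y_i}{x_i}\,a_ix_J.$$
After inverting the $x_i$ for $i\in I$, the ring $K[x,y]$ becomes a
polynomial ring over $K[x_i^{\pm1}:i\in I]$ in the variables $x_J$, $z$
and $y_i/x_i$ $(i\in I)$. A vector $u\in G_A$ fixes $x$ and $z$ and
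adds $u_i$ to $y_i/x_i$, where the $u_i$ for $i\in I$ are arbitrary.
So the invariants of degree $(b;d)$ in this larger ring are exactly the
functions
$$F=f(x_J,z)\prod_{i\in I}x_i^{d_i},$$
where $f(X,Z)$ is a polynomial on $K^J\oplus K^J$, homogeneous of
degree $b$ in $Z$ and of degree $d_j$ in each pair $X_j,Z_j$.

Let us decide when a nonzero such $F$ is a polynomial. Fix $i\in I$ and
expand $f(X,a_iX+W)=\sum_m f_m(X,W)$, with $f_m$ homogeneous of degree
$m$ in $W$. The least $m$ with $f_m\neq0$, call it $m_i$, is the order
of vanishing of $f$ along the graph $Z=a_iX$. Set
$$\epsilon=-\frac{x_i}{y_i},\qquad
w=y_J-\sum_{h\in I,\;h\neq i}\frac{y_h}{x_h}\,a_hx_J.$$
Then $z=\epsilon^{-1}(a_ix_J+\epsilon w)$, and hence
$$f(x_J,z)=\sum_m\epsilon^{m-b}f_m(x_J,w).$$
The coordinates of $x_J$ and $w$ are algebraically independent and do
not involve $x_i$. So the lowest exponent of $x_i$ in $F$ is
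$d_i-b+m_i$. Thus $F$ lies in $R(G_A)$ if and only if
\begin{equation}
\label{vanish}
f\text{ vanishes to order at least }b-d_i\text{ along }Z=a_iX,
\text{ for each }i\in I.
\end{equation}

Now let $f'(X,Z)=f(Z,X)$. This polynomial has degree $b'$ in $Z$ and
degree $d'_j$ in $X_j,Z_j$. Its order along the graph $Z=a_i^{-1}X$ is
$m_i$, and we have $b'-d'_i=b-d_i$. So $f$ satisfies \eqref{vanish} for
$A$ and $(b;d)$ exactly when $f'$ satisfies it for $A'$ and $(b';d')$.
This gives linear bijections between the graded pieces. They respect
products, since $f\mapsto f'$ does and $\sigma_I$ is linear. \qed

\section{A family closed under inversion}
\label{family}

We now find subspaces to which Lemma \ref{invert} can be applied again
and again. Let $(g,n)$ be as in Theorem \ref{criterion}, and put
$r=n-g$. In each of the three cases,
$$gr=2n.$$
For $t\in (K^*)^n$ and $H\subset\{1,\ldots,n\}$, write
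$t_H=\prod_{h\in H}t_h$. Call $t$ {\it admissible} if
$t_1,\ldots,t_n$ are distinct, their product is 1, and $t_H\neq1$
whenever $|H|=g$. Taking complements, we then also have $t_H\neq 1$
whenever $|H|=r$. Define
$$G(t)=\{(P_c(t_1),\ldots,P_c(t_n)):c\in K^g\}.$$

\begin{lemma}
\label{closed}
Let $t$ be admissible and let $|I|=g$. There are an admissible $t'$ and
an $I\times J$ matrix $A$ with nonzero entries such that $G(t)$ is a
rescaling of $G_A$ and $G(t')$ is a rescaling of $G_{A'}$.
\end{lemma}

{\bf Proof. }A monic polynomial of degree $g$ has the form $P_c$
exactly when the product of its roots is 1. Let $s=t_I$ and
$Q(T)=\prod_{i\in I}(T-t_i)$. Then the $g$ polynomials
$$Q_i(T)=Q(T)\,\frac{T-t_i/s}{T-t_i}\qquad(i\in I)$$
have that form. Each $Q_i$ vanishes at $t_h$ for
$h\in I\setminus\{i\}$, but not at $t_i$, since $s\neq1$. So they are a
basis for the space of all $P_c$. Dividing the $i$th coordinate by
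$Q_i(t_i)$ for $i\in I$, and the $j$th by $Q(t_j)$ for $j\in J$, turns
$G(t)$ into $G_A$, where
\begin{equation}
\label{entries}
a_{ij}=\frac{1-t_i/(st_j)}{1-t_i/t_j}.
\end{equation}
These entries are nonzero, because $st_j/t_i$ is the product of $g$ of
the coordinates of $t$.

Choose $\rho\in K$ with $\rho^n=s$, and set
$$t'_i=\rho^{-r}t_i\quad(i\in I),\qquad
t'_j=\rho^{g}t_j\quad(j\in J).$$
Then $t'_I=\rho^{-2n}s=1/s$ and $t'_i/t'_j=t_i/(st_j)$ for $i\in I$,
$j\in J$. So replacing $t$ by $t'$ exchanges the numerator and
denominator of \eqref{entries}.

It remains to see that $t'$ is admissible. Its coordinates have product
1, and they are distinct because $st_j/t_i\neq 1$. Let $|H|=g$ and
$e=|H\cap J|$, so that $e\leq\min(g,r)\leq4$. Then
$$t'_H=\rho^{ge-r(g-e)}\,t_H=s^{e-2}\,t_H.$$
For $e=0,1,2$ this equals $1/s$, a ratio $t_j/t_i$ with $i\neq j$, and
$t_H$, respectively. For $e=3$ it equals
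$t_H/t_J=t_{H\cap I}/t_{J\setminus H}$. That is a ratio of two
different coordinates of $t$ if $n=8$, and a product of three
coordinates or its inverse if $n=9$ (when $3$ is either $g$ or $r$).
For $e=4$ we have $n=8$ and $H=J$, and the value is $s$. None of these
is 1, since $t$ is admissible. \qed

\section{Generators of unbounded degree}
\label{growth}

In this section we prove Theorem \ref{criterion}. Let $K$ be an
algebraic closure of $k$. A polynomial $F$ is invariant under the
algebraic group $(G_a)^g$ when $F(x,y+P_c(M)x)=F(x,y)$ identically in
$c$. These are linear equations on the coefficients of $F$, so the
invariants over $k$ span the invariants over $K$. Diagonalizing $M$
identifies the ring of invariants over $K$ with $R(G(t))$, where $t$ is
the vector of eigenvalues. It therefore suffices to show that $R(G(t))$
is not finitely generated for any admissible $t$.

Let $\m\subset R(G(t))$ be the ideal spanned by the nonconstant
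homogeneous elements. Call a homogeneous element {\it indecomposable}
if it lies in $\m$ but not in $\m^2$. If the ring is finitely
generated, then $\m/\m^2$ has finite dimension, and so indecomposable
elements occur in only finitely many degrees.

Let $D\subset\Z^{n+1}$ be the set of degrees in which $R(G(t))$ has an
indecomposable element for {\it every} admissible $t$. We show that $D$
is infinite. Given an admissible $t$ and a set $I$ of size $g$, Lemmas
\ref{invert} and \ref{closed} provide an admissible $t'$ and an
isomorphism $R(G(t'))\to R(G(t))$ that changes degrees by $\sigma_I$.
Such an isomorphism takes indecomposable elements to indecomposable
elements. Hence $\sigma_I(D)\subset D$ whenever $|I|=g$.

The invariant $x_1$ shows that $D$ contains $(0;1,0,\ldots,0)$. This
degree satisfies
\begin{equation}
\label{level}
d_1+\cdots+d_n=gb+1,
\end{equation}
and each $\sigma_I$ with $|I|=g$ preserves that equation. Let $(b;d)$
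be any element of $D$ satisfying \eqref{level}. Choose $J$ to index $r$
largest numbers among $d_1,\ldots,d_n$, and let $I$ be its complement.
Since $gr=2n$,
$$b'=\sum_{j\in J}d_j-b\;\geq\;\frac{r}{n}(gb+1)-b\;=\;b+\frac{r}{n}.$$
So $\sigma_I(b;d)$ is another element of $D$ satisfying \eqref{level},
with a larger first coordinate. It follows that $D$ is infinite.
\qed (Theorem \ref{criterion})

\section{Examples over the prime fields}
\label{examples}

To deduce Theorem \ref{main}, we exhibit a matrix $M$ over each prime
field, for $n=8$ and $n=9$. Its eigenvalues will be distinct, their
product will be 1, and no nonempty proper subset of them will have
product 1.

In characteristic zero, these properties are clear for
$$M=\diag\big(2,\,2^2,\,\ldots,\,2^{n-1},\,2^{-n(n-1)/2}\big).$$

In characteristic $p$, let $N=1+p+\cdots+p^{n-1}$. As $N$ divides
$p^n-1$, the cyclic group $\F_{p^n}^*$ contains an element $\zeta$ of
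order $N$, and any such element will do. Let $M$ be the companion
matrix of
$$(T-\zeta)(T-\zeta^p)\cdots(T-\zeta^{p^{n-1}}).$$
The Frobenius map permutes the factors, so $M$ has entries in $\F_p$.
The exponents $1,p,\ldots,p^{n-1}$ are distinct positive integers with
sum $N$. Hence the eigenvalues are distinct and have product
$\zeta^N=1$. A nonempty proper subset of them has product $\zeta^m$
with $0<m<N$, which is not 1.

Theorem \ref{criterion} applies to these matrices over every field of
the given characteristic. \qed (Theorem \ref{main})

\medskip
For instance, when $p=2$ we have $N=2^n-1$, and $M$ is the companion
matrix of any primitive polynomial of degree $n$ over $\F_2$. Standard
choices are $T^9+T^4+1$ and $T^8+T^4+T^3+T^2+1$.

\end{document}
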